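\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\hat}{\widehat}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\rme{\mathrm e}\def\rmi{\mathrm i}\def\K{\mathrm K}\def\1{\mathbf 1}
\def\calH{\mathcal H}\def\calM{\mathcal M}\def\calB{\mathcal B}
\def\bT{\mathbf T}\def\bz{\mathbf z}
\def\HS{\mathrm{HS}}\def\op{\mathrm{op}}\def\lin{\mathrm{lin}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Corr}{Corr}

\title[Wavelet coefficients and exact minimax risk]{A sharp spectral
approximation for the wavelet coefficients of long memory time series, with
application to the exact minimax risk for the memory parameter}
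\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulines, Roueff and Taqqu showed that the spectral density of the wavelet
coefficients of a time series with memory parameter $d$ is close, at coarse
scales, to that of fractional Brownian motion. They deduced that the
log-regression estimator of $d$ converges at the minimax rate for Gaussian
processes. We give both results a sharp form. For a wavelet with exactly
$M\ge2$ vanishing moments and a short-memory component of smoothness $\beta$,
the approximation holds if and only if $d<M+1/2$ and the wavelet belongs to the
Sobolev space $H^{\beta/2-d}$. We then determine the asymptotic minimax risk
over all estimators of $d$, including its constant. The constant is the same on
every compact interval of values of $d$, and the same for Gaussian and for
linear processes. It is explicit for deviation probabilities, where a
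log-regression wavelet estimator attains it. For the mean square error it is the
value of a white noise problem, and it is attained by adding a bounded function
of the regression residuals.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X_k\}_{k\in\Z}$ be a real process. Write $[\Delta X]_k=X_k-X_{k-1}$ and
$\omega(\lambda)=|1-\rme^{-\rmi\lambda}|$. We call $X$ an M($d$) process,
$d\in\R$, with generalized spectral density
\[
f(\lambda)=\omega(\lambda)^{-2d}f^*(\lambda),\qquad |\lambda|\le\pi,
\]
if $\Delta^KX$ is centered and weakly stationary with spectral density
$\omega^{2K}f$ for every non-negative integer $K>d-1/2$. Throughout,
$\beta\in(0,2]$ and $L>0$ are fixed, and $f^*$ ranges over the class
$\calH(\beta,L)$ of even non-negative measurable functions with $f^*(0)>0$ and
\[
|f^*(\lambda)-f^*(0)|\le Lf^*(0)|\lambda|^\beta,\qquad|\lambda|\le\pi .
\]
The problem is to estimate the memory parameter $d$ from $X_1,\dots,X_n$.

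Moulines, Roueff and Taqqu (2007), cited below as MRT, built the semi-parametric
theory of wavelet methods for this problem. Their main theorem approximates the
spectral density of the wavelet coefficients at scale $2^j$ with a relative
error $O(2^{-\beta j})$. It requires $d\le M$, where $M$ is the number of
vanishing moments of the wavelet $\psi$, and, for some $\alpha>1$,
\begin{equation}\label{eq:decay}
\sup_\xi\,(1+|\xi|)^\alpha|\hat\psi(\xi)|<\infty
\quad\text{and}\quad d>(1+\beta)/2-\alpha .
\end{equation}
For the variance alone they allow $d<M+1/2$. They deduce that, for Gaussian
processes and $d\le M$, the estimator of Abry and Veitch (1998) has mean square
error $O(n^{-2\beta/(2\beta+1)})$. This is the best possible order by Giraitis,
Robinson and Samarov (1997).

The theory was extended to a Whittle estimator, to linear processes and to local
conditions on $f^*$ by Moulines, Roueff and Taqqu (2008) and Roueff and Taqqu
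(2009); see Fa\"y et al.\ (2009) for a survey. Bardet, Bibi and Jouini (2008)
use non-dyadic scales chosen from the data. Pointwise decay of $\hat\psi$ has
remained the standard hypothesis, see for instance Abry et al.\ (2021), and
optimality in these works refers to the rate. The only exact minimax constant we
know of is due to Soulier (2009). It concerns slowly varying bounds on $f^*$,
formally the case $\beta=0$, where the variance is negligible compared with the
bias.

We first replace \eqref{eq:decay} by a condition that is necessary and
sufficient, and cover the whole range $d<M+1/2$ (Theorem~\ref{th:approx}). This
widens the range on which the usual estimator is rate optimal
(Theorem~\ref{th:rate}). We then find the exact asymptotic minimax risk for all
$\beta\in(0,2]$ and attain it with wavelet estimators (Theorem~\ref{th:exact}).

The closest precedent for Theorem~\ref{th:exact} is Drees (2001), who derived
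minimax bounds for the extreme value index from a white noise limit of local
experiments. We follow the same plan. Golubev, Nussbaum and Zhou (2010) give a
white noise approximation for Gaussian time series, but for smooth spectral
densities bounded away from zero and infinity. In the limit model we use ideas
of Sacks and Ylvisaker (1978), Sacks and Strawderman (1982) and Donoho (1994),
and the Hunt--Stein averaging argument.

Section~\ref{sec:dwt} defines the wavelet transform. The approximation is stated
in Section~\ref{sec:spec} and the results on estimation in
Section~\ref{sec:est}. They are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. The appendices treat the transfer functions, the white
noise model and quadratic forms.

\section{Discrete Wavelet Transform}\label{sec:dwt}

Put $\hat\psi(\xi)=\int\psi(t)\rme^{-\rmi\xi t}dt$ and fix an integer $M\ge1$.
The scaling function $\phi$ and all wavelets $\psi$ are assumed to satisfy:
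\begin{enumerate}
\item[(W-1)] $\phi$ and $\psi$ are real, square integrable and compactly
supported, $\hat\phi(0)=1$ and $\psi\ne0$.
\item[(W-2)] $\hat\psi^{(m)}(0)=0$ for $0\le m<M$.
\item[(W-3)] $\hat\phi^{(m)}(2k\pi)=0$ for $0\le m<M$ and
$k\in\Z\setminus\{0\}$.
\end{enumerate}
These are the assumptions of MRT without the decay of $\hat\psi$ and the
normalization of $\psi$. The Sobolev space $H^s$ is defined by
$\int(1+|\xi|)^{2s}|\hat\psi(\xi)|^2d\xi<\infty$. It contains $L^2$ when
$s\le0$.

For an integer scale $N\ge1$ and $k\in\Z$, let
\[
W_{N,k}(\psi)=N^{-1/2}\int\sum_lX_l\,\phi(t-l)\,\psi(t/N-k)\,dt
=\sum_lh_{N,Nk-l}X_l,
\]
where $h_{N,l}=N^{-1/2}\int\phi(t+l)\psi(t/N)dt$. The rescaled transfer function
is
\[
G_N(\xi)=N^{-1/2}\sum_lh_{N,l}\,\rme^{-\rmi l\xi/N}.
\]
By Lemma~\ref{lem:transfer}, $G_N(\xi)=O(|\xi|^M)$ at the origin. Hence
$W_{N,k}(\psi)$ is obtained from $\Delta^MX$ by a finite filter, and it is
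stationary in $k$ when $d<M+1/2$. Define
\[
\Psi_N(\xi)=\frac{\{f^*(\xi/N)/f^*(0)\}^{1/2}}{\{N\omega(\xi/N)\}^{d}}\,
G_N(\xi)\,\1_{(-\pi N,\pi N]}(\xi),\qquad
\Psi_\infty(\xi)=|\xi|^{-d}\,\overline{\hat\psi(\xi)} .
\]
Let $\tilde\Psi_N$ and $\tilde\Psi_\infty$ correspond to a second wavelet
$\tilde\psi$, and set
\[
D_N(\lambda)=\sum_{l\in\Z}\Psi_N(\lambda+2l\pi)\,
\overline{\tilde\Psi_N(\lambda+2l\pi)},\qquad 1\le N\le\infty .
\]
Write the covariance of two filtered processes as a spectral integral, rescale
the frequency by $N$ and fold the integral on $(-\pi,\pi)$. This gives
\begin{equation}\label{eq:cov}
\Cov\big(W_{N,k}(\psi),W_{N,k'}(\tilde\psi)\big)
=f^*(0)N^{2d}\int_{-\pi}^\pi\rme^{\rmi(k-k')\lambda}D_N(\lambda)\,d\lambda .
\end{equation}
Thus $D_N$ is the normalized cross spectral density. In particular
$W_{N,k}(\psi)$ has variance
$\sigma_N^2(\psi;d,f^*)=f^*(0)N^{2d}\int|\Psi_N|^2$. We put
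$\K(d)=\int|\xi|^{-2d}|\hat\psi(\xi)|^2d\xi$.

\begin{remark}
Take $N=2^j$ and $\tilde\psi(t)=2^{u/2}\psi(2^ut-v)$, with $0\le u\le j$ and
$0\le v<2^u$. Then $W_{N,k}(\tilde\psi)=W_{2^{j-u},2^uk+v}(\psi)$. So
$f^*(0)N^{2d}D_N$ and $D_\infty$ are the components of the within- and
between-scale densities $\mathbf D_{j,u}$ and $\mathbf D_{\infty,u}$ of MRT.
\end{remark}

\section{Spectral Density of the Wavelet Coefficients}\label{sec:spec}

From now on $I=[d_{\min},d_{\max}]$ is a compact interval.

\begin{theorem}\label{th:approx}
Assume \textup{(W-1)--(W-3)}.

\textup{(a)} Let $d_{\max}<M+1/2$ and $\psi,\tilde\psi\in H^{\beta/2-d_{\min}}$.
If $M=1<\beta$, assume also that both wavelets satisfy \eqref{eq:decay} at
$d=d_{\min}$ for some $\alpha\ge1$. Then there is a constant $C$ such that, for
all $N\ge1$, $d\in I$, $f^*\in\calH(\beta,L)$ and $0<|\lambda|<\pi$,
\begin{align}
|D_N(\lambda)-D_\infty(\lambda)|
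&\le CN^{-\beta}\big(1+|\lambda|^{2(M-d)}\big),\label{eq:Dapprox}\\
\Big|\frac{\sigma_N^2(\psi;d,f^*)}{f^*(0)N^{2d}}-\K(d)\Big|
&\le CN^{-\beta}.\label{eq:Vapprox}
\end{align}

\textup{(b)} Conversely, fix $d<M+1/2$. Suppose that \eqref{eq:Vapprox}, with any
real number in place of $\K(d)$, holds for all $f^*\in\calH(\beta,L)$ along some
sequence $N\to\infty$. Then $\psi\in H^{\beta/2-d}$. For no wavelet can the
bound $CN^{-\beta}$ be replaced by $o(N^{-\beta})$.
\end{theorem}

The proof is in Section~\ref{sec:proof1}.

\begin{remark}
If $\psi$ has exactly $M$ vanishing moments, then $\K(d)=\infty$ for
$d\ge M+1/2$. So when $M\ge2$, or $\beta\le1$, the theorem identifies the exact
set of $d$ for which the approximation holds. For $d\le M$ the weight in
\eqref{eq:Dapprox} is bounded and one gets the uniform bound of MRT. Since
\eqref{eq:decay} implies $\psi\in H^{\beta/2-d}$, all their cases are covered.
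\end{remark}

\begin{remark}
The Daubechies wavelets with $M=2,3,4$ have critical Sobolev exponents of about
$1$, $1.42$, $1.78$ (Eirola, 1992). These replace the values
$\alpha-1/2\approx0.84$, $1.14$, $1.41$ in the condition
$d>\beta/2-(\alpha-1/2)$. For example, fractional Gaussian noise with Hurst
index $H>1/2$ has $d=H-1/2$ and $\beta=2$. With $M=2$, MRT need $H>0.67$, whereas
Theorem~\ref{th:approx} applies to all $H>1/2$.

The Haar wavelet has $\alpha=1$ and is excluded in MRT. It belongs to $H^s$
exactly when $s<1/2$, so for it the conditions in (a) and (b) coincide. The
characterization is therefore complete for all Daubechies wavelets.
\end{remark}

\begin{remark}
The additional assumption for $M=1<\beta$ cannot simply be deleted. Take
$\phi=\1_{[0,1]}$, $\beta=2$, $d=1$, $f^*=1$ and $\psi=\Theta'$, where
$\Theta(t)=\chi(t)(1+|t|^{3/4})^{1/2}$ and $\chi$ is a smooth cutoff equal to $1$
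near $0$. Then $\psi\in L^2=H^{\beta/2-d}$. Summation by parts and Poisson's
formula give
\[
N^{-2}\sigma_N^2=\frac{2\pi}N\sum_l\Theta^2(l/N)
=\K(1)+2\pi\sum_{k\ne0}\hat{\Theta^2}(2k\pi N).
\]
As $\hat{\Theta^2}(\xi)\sim c|\xi|^{-7/4}$ with $c\ne0$, the error has order
$N^{-7/4}$.
\end{remark}

\section{Analysis of the estimators based on the regression of the wavelet
variance}\label{sec:est}

Let $\mathcal G(I)$ be the class of Gaussian M($d$) processes with $d\in I$ and
$f^*\in\calH(\beta,L)$. For $q\ge2$, define $\mathcal L_q(I)$ in the same way,
with Gaussianity replaced by linearity: the stationary differences of $X$ have
the law of moving averages $\sum_ta_{k-t}Z_t$, with $a\in\ell^2$ and independent
$Z_t$ such that
\[
\E Z_t=0,\qquad\E Z_t^2=1,\qquad\E|Z_t|^{2q}\le\kappa .
\]
The constant $\kappa$ is fixed, and large enough that
$\mathcal G(I)\subset\mathcal L_q(I)$. We write $[x]_I$ for the point of $I$
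nearest to $x$. An estimator involving $\log0$ is given the value $d_{\min}$.

\subsection{Dyadic scales}
Let $\hat\sigma_j^2$ be the mean of the $n_j=n2^{-j}+O(1)$ squares
$W^2_{2^j,k}(\psi)$ that can be computed from the sample. Given weights with
$\sum_{i=0}^\ell w_i=0$ and $2\log2\sum_{i=0}^\ell iw_i=1$, the estimator studied
in MRT is
\[
\hat d_n(J_0)=\sum_{i=0}^\ell w_i\log\hat\sigma^2_{J_0+i}.
\]
Let $m=\min_in_{J_0+i}\ge1$ and $v_m(d)=m^{-1}\sum_{k=1}^mk^{4(d-M)-2}$.

\begin{theorem}\label{th:rate}
Under the assumptions of Theorem~\ref{th:approx}\textup{(a)}, there are constants
$C$ and $J_{\min}$ such that, for $J_0\ge J_{\min}$ and all processes in
$\mathcal G(I)$,
\[
\E\big(\hat d_n(J_0)-d\big)^2\le C\big\{2^{-2\beta J_0}+v_m(d)\big\}.
\]
The same bound holds on $\mathcal L_2(I)$ for $[\hat d_n(J_0)]_I$. In particular,
if $d_{\max}<M+1/4$ and $2^{J_0}\asymp n^{1/(2\beta+1)}$, the mean square error
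is $O(n^{-2\beta/(2\beta+1)})$.
\end{theorem}

The threshold $M+1/4$ is the one known for quadratic variations of Gaussian
processes; see Istas and Lang (1997).

\subsection{The exact minimax risk}
Define
\begin{equation}\label{eq:rn}
r_n=L^{1/(2\beta+1)}\Big(\frac{2\pi}n\Big)^{\beta/(2\beta+1)},\qquad
\delta_n=(r_n/L)^{1/\beta},\qquad\text{so that}\quad nr_n^2\delta_n=2\pi .
\end{equation}
At frequencies $\lambda=\delta_nt$, the fluctuations of $\log f$ of order $r_n$
will be described by the model
\begin{equation}\label{eq:wn}
dY(t)=\mu(t)\,dt+dB(t),\qquad\mu(t)=a-2b\log t+g(t),\qquad t>0 .
\end{equation}
Here $B$ is a Brownian motion, $(a,b)\in\R^2$, and $g$ belongs to the set $\calB$
of measurable functions with $|g(t)|\le t^\beta$. The drift $\mu$ determines $a$,
$b$ and $g$. Let $\calM\subset L^2(0,\infty)$ be the set of such drifts that
vanish for large $t$. Put
\[
R_\beta=\inf_T\sup_{\mu\in\calM}\E_\mu\big(T(Y)-b\big)^2,
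\]
\[
\Omega_\beta=\min_{a\in\R}\int_0^\infty\big(|a-2\log t|-t^\beta\big)_+^2\,dt,
\qquad
R_\beta^{\lin}=\frac1{2\beta+1}
\Big(\frac{2\beta}{\Omega_\beta}\Big)^{2\beta/(2\beta+1)} .
\]
These three numbers depend only on $\beta$.

The optimal estimators use finitely many scales, which need not be dyadic. Their
ingredients are a smooth wavelet $\psi$, numbers $c>0$ and $s_i>0$, a bounded
continuous function $F$ on $\R^P$, and weights such that
\begin{equation}\label{eq:weights}
\sum_iw_{ji}=0,\qquad-2\sum_iw_{ji}\log s_i=\1_{\{j=0\}},\qquad0\le j\le P .
\end{equation}
Let $\psi_i(t)=(cs_i)^{1/2}\psi(cs_it)$ and $N=\lfloor c/\delta_n\rfloor$. The
constant $\K(d)$ attached to $\psi_i$ is $\K_i(d)=(cs_i)^{-2d}\K(d)$. Let
$\hat\sigma^2(\psi_i)$ be the mean of $W^2_{N,k}(\psi_i)$ over the $n/N+O(1)$
consecutive indices $k$ available for all $i$. Set
\[
\tilde d=\Big[\sum_iw_{0i}\log\hat\sigma^2(\psi_i)\Big]_I,\qquad
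e_{N,i}(d)=\log\frac{\sigma_N^2(\psi_i;d,1)}{N^{2d}\K_i(d)},\qquad
y_j=\sum_iw_{ji}\big\{\log\hat\sigma^2(\psi_i)-e_{N,i}(\tilde d)\big\},
\]
and finally
\begin{equation}\label{eq:est}
\hat d_n^{\,\circ}=y_0+r_nF(y_1/r_n,\dots,y_P/r_n),\qquad
\hat d_n^{\,*}=[\hat d_n^{\,\circ}]_I .
\end{equation}
Thus $y_0$ is a log-regression estimator and $y_1,\dots,y_P$ are residual
contrasts. The known functions $e_{N,i}$ are $O(N^{-2})$, and may be omitted when
$\beta<2$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{th:exact}
Let $d_{\min}<d_{\max}$ be arbitrary real numbers, let $q>2$, and let
$\mathcal G(I)\subset\mathcal P\subset\mathcal L_q(I)$. The infima below are over
all estimators based on $X_1,\dots,X_n$.

\textup{(a)} We have
\[
\lim_{n\to\infty}\ \inf_{\hat d}\ \sup_{\mathcal P}\
r_n^{-2}\,\E(\hat d-d)^2=R_\beta,
\qquad\text{and}\qquad\tfrac45R_\beta^{\lin}\le R_\beta<R_\beta^{\lin}.
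\]

\textup{(b)} For every $x>0$,
\[
\lim_{n\to\infty}\ \inf_{\hat d}\ \sup_{\mathcal P}\
\max\big\{\P(\hat d-d\ge xr_n),\,\P(\hat d-d\le-xr_n)\big\}
=1-\Phi\big(\Omega_\beta^{1/2}x^{1+1/(2\beta)}\big).
\]

\textup{(c)} For every $\epsilon>0$, each of these limits is attained within
$\epsilon$ by an estimator \eqref{eq:est} whose ingredients do not depend on $n$.
In \textup{(b)} one can take $F=0$. In \textup{(a)}, the value
$R_\beta^{\lin}+\epsilon$ can be reached with $F=0$.
\end{theorem}

\begin{remark}
Letting $\epsilon$ tend to $0$ slowly with $n$ gives wavelet estimators that
attain the limits exactly. The limits do not depend on $I$, $q$ or $\kappa$. So
non-stationarity, non-invertibility and non-Gaussian innovations cost nothing to
first order.
\end{remark}

\begin{remark}
The criterion in (b) is that of Huber (1968). If $x$ is chosen to make the limit
equal to $\gamma$, then $\hat d\pm xr_n$ is asymptotically the shortest interval
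of fixed length that misses $d$ on each side with probability at most $\gamma$,
uniformly over $\mathcal P$. For $\beta=2$ one finds $\Omega_2\approx3.64$ and
$R_2^{\lin}\approx0.22$.
\end{remark}

\begin{remark}
The number $R_\beta^{\lin}$ is the minimax risk of linear estimators in
\eqref{eq:wn}. The strict inequality in (a) is the reason for introducing $F$. We
have no closed form for $R_\beta$ or for an optimal $F$. The estimators use
$\beta$ and $L$, and adaptation to these parameters is not considered here.
\end{remark}

\section{Proof of Theorem~\ref{th:approx}}\label{sec:proof1}

\noindent\textbf{Proof of (a).}
Constants do not depend on $N$, $\lambda$, $d$ or $f^*$. Let
$s=(\beta/2-d_{\min})_+$, so that $\psi,\tilde\psi\in H^s$ and $2d+2s\ge\beta$.
All sums run over $\xi\in\lambda+2\pi\Z$, and $\sum'$ is restricted to
$\xi\in(-\pi N,\pi N]$. Let $\rho_N,\tilde\rho_N$ be as in
Lemma~\ref{lem:transfer}. The points $\xi+2k\pi N$, with $\xi$ in $\sum'$ and
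$k\ne0$, are distinct elements of $\lambda+2\pi\Z$ of modulus at least $\pi N$.
Hence Lemma~\ref{lem:PP} gives
\begin{equation}\label{eq:sums}
\sum(1+|\xi|)^{2s}|\hat\psi(\xi)|^2\le C,\qquad
\sum\nolimits'\rho_N(\xi)^2\le CN^{-2s},
\end{equation}
and likewise for $\tilde\psi$.

The function $\gamma(u)=(|u|/\omega(u))^{2d}f^*(u)/f^*(0)$ is bounded on
$[-\pi,\pi]$. Since $|\hat\phi|^2$ and $|u|/\omega(u)$ are smooth, even and equal
to $1$ at $0$, we have $\big|\gamma(u)|\hat\phi(u)|^2-1\big|\le C|u|^\beta$.
Insert \eqref{eq:transfer} in
$\Psi_N\overline{\tilde\Psi_N}=|\xi|^{-2d}\gamma(\xi/N)G_N\overline{\tilde G_N}$.
This yields $|D_N-D_\infty|\le C(E_1+E_2+\tilde E_2+E_3)$, where
\begin{gather*}
E_1=N^{-\beta}\sum|\xi|^{\beta-2d}|\hat\psi(\xi)\hat{\tilde\psi}(\xi)|,\qquad
E_2=N^{-M}\sum\nolimits'|\xi|^{M-2d}|\hat\psi(\xi)|\,\tilde\rho_N(\xi),\\
E_3=N^{-2M}\sum\nolimits'|\xi|^{2M-2d}\rho_N(\xi)\tilde\rho_N(\xi),
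\end{gather*}
and $\tilde E_2$ is $E_2$ with the wavelets exchanged. The terms of $D_\infty$
outside $\sum'$ are accounted for in $E_1$, because $|\xi/N|\ge1$ there.

Consider the term $\xi=\lambda$. By (W-2) and \eqref{eq:sums}, it contributes at
most $C|\lambda|^{2(M-d)}$ times $N^{-\beta}$, $N^{-M}$ and $N^{-2M}$ to $E_1$,
$E_2$ and $E_3$ respectively. The other terms have $|\xi|\ge\pi$. By
\eqref{eq:sums} and the Cauchy--Schwarz inequality, they contribute at most
\begin{align*}
&CN^{-\beta}&&\text{to }E_1,\\
&CN^{-M}N^{(M-2d-s)_+}N^{-s}=CN^{-\min(M+s,\,2d+2s)}&&\text{to }E_2,\\
&CN^{-2M}N^{2(M-d)_+}N^{-2s}=CN^{-\min(2M+2s,\,2d+2s)}&&\text{to }E_3 .
\end{align*}
As $2M\ge\beta$, the bounds on $E_1$ and $E_3$ are always sufficient. Those on
$E_2$ are sufficient when $\beta\le M$.

If $M=1<\beta$, then \eqref{eq:decay} gives $\tilde\rho_N(\xi)\le CN^{-\alpha}$
for $|\xi|\le\pi N$. Since $1+\alpha-\beta\ge0$,
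\[
E_2\le CN^{-1-\alpha}\Big(|\lambda|^{2(1-d)}
+N^{1+\alpha-\beta}\sum_{\xi\ne\lambda}|\xi|^{\beta-2d-2\alpha}\Big)
\le CN^{-\beta}\big(1+|\lambda|^{2(1-d)}\big).
\]
This proves \eqref{eq:Dapprox}. Integrating it with $\tilde\psi=\psi$ gives
\eqref{eq:Vapprox}, because $2(M-d_{\max})>-1$.

\medskip\noindent\textbf{Proof of (b).}
Both $f^*=1$ and $f^*=1+L|\lambda|^\beta$ belong to $\calH(\beta,L)$. Write
$\Psi_N^1$ for $\Psi_N$ when $f^*=1$. The two normalized variances differ by
exactly $LN^{-\beta}\int|\xi|^\beta|\Psi^1_N(\xi)|^2d\xi$. By
Lemma~\ref{lem:transfer} and Lemma~\ref{lem:PP} with $s=0$,
$\Psi_N^1(\xi)\to\Psi_\infty(\xi)$ for $\xi\ne0$. Fatou's lemma gives
\[
\liminf_{N\to\infty}\int|\xi|^\beta|\Psi_N^1(\xi)|^2d\xi
\ge\int|\xi|^{\beta-2d}|\hat\psi(\xi)|^2d\xi>0 .
\]
Under the hypothesis of (b) the last integral is finite, so
$\psi\in H^{\beta/2-d}$. Its positivity rules out an error $o(N^{-\beta})$. \qed

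\section{Proofs of Theorem~\ref{th:rate} and Theorem~\ref{th:exact}}
\label{sec:proof2}

For a linear process, write $W_{N,k}(\psi)/\sigma_N=\sum_ta(Nk-t)Z_t$. The mean
$S$ of the squares of $m$ consecutive such variables is a quadratic form
$Z^TAZ$, with
\[
A_{tt'}=m^{-1}\sum_ka(Nk-t)a(Nk-t'),\qquad\Tr A=1 .
\]
The non-zero eigenvalues of $mA$ are those of the correlation matrix of the $m$
coefficients. If $\tilde A$ corresponds to $\tilde\psi$, then
\begin{equation}\label{eq:trace}
\Tr(A\tilde A)=m^{-2}\sum_{k,k'}
\Corr^2\big(W_{N,k}(\psi),W_{N,k'}(\tilde\psi)\big).
\end{equation}
The Hilbert--Schmidt and operator norms are denoted by $\|\cdot\|_\HS$ and
$\|\cdot\|_\op$.

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Take $\tilde\psi=\psi$. By \eqref{eq:sums} and \eqref{eq:Dapprox},
$0\le D_N(\lambda)\le C|\lambda|^{-2u}$ with $u=(d-M)_+$. By \eqref{eq:Vapprox},
$\int D_N$ is bounded away from $0$ for large $N$. Hence \eqref{eq:cov} and
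\eqref{eq:trace} give
\[
\|A\|_\HS^2\le\frac C{m^2}\iint_{[-\pi,\pi]^2}|\lambda\lambda'|^{-2u}
\Big|\sum_{k=1}^m\rme^{\rmi k(\lambda-\lambda')}\Big|^2d\lambda\,d\lambda'
\le Cv_m(d).
\]
For $u=0$ the last step is the inequality $1/m\le v_m(d)$. For $u>0$ it holds
because the Fourier coefficients of $|\lambda|^{-2u}$ are $O((1+|k|)^{2u-1})$,
uniformly in $d\in I$. Note that $v_m(d)$ decreases in $m$.

Let $S_j=\hat\sigma_j^2/\E\hat\sigma_j^2$. By \eqref{eq:Vapprox} and the
conditions on the weights, for large $J_0$,
\[
\hat d_n(J_0)-d=\sum_iw_i\log S_{J_0+i}+O(2^{-\beta J_0}).
\]
By distinguishing whether $\max_i|S_{J_0+i}-1|$ exceeds $1/2$, we get
\begin{equation}\label{eq:clip}
\big|[\hat d_n(J_0)]_I-d\big|
\le C\big(2^{-\beta J_0}+\max_i|S_{J_0+i}-1|\big).
\end{equation}
Lemma~\ref{lem:quad}(a) now gives the bound on $\mathcal L_2(I)$.

In the Gaussian case, $S_j$ is a convex combination of $\chi_1^2$ variables. By
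Jensen's inequality, $\E S_j^{-1/4}\le\E(\chi^2_1)^{-1/4}<\infty$. Since also
$\E S_j=1$, we have $\E|\log S_j|^4\le C$. The inequality
$|\log x|\le C|x-1|(1+|\log x|)$ and Lemma~\ref{lem:quad}(a) then give
$\E\log^2S_j\le C\{\E(S_j-1)^4\}^{1/2}\le Cv_m(d)$.
\end{proof}

Theorem~\ref{th:exact} rests on two propositions. The first shows that the model
\eqref{eq:wn} is a limit of Gaussian submodels. The second shows that wavelet
estimators can reproduce the rules available in \eqref{eq:wn}. We write $r=r_n$,
$\delta=\delta_n$ and $Y(k)=\int k\,dY$.

\begin{proposition}\label{prop:LAN}
Let $d_0\notin\Z+1/2$ be an interior point of $I$. For each $\mu\in\calM$ and all
large $n$ there is a process in $\mathcal G(I)$, with memory parameter $d_0+rb$,
that has the following property. The sample $X_1,\dots,X_n$ is a function, not
depending on $\mu$, of a vector with law $\P_{n,\mu}$. Under $\P_{n,0}$, jointly
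for finitely many $\mu$,
\[
\log\frac{d\P_{n,\mu}}{d\P_{n,0}}\ \Longrightarrow\
\int\mu\,dB-\frac12\int\mu^2 .
\]
\end{proposition}

\begin{proof}
\emph{The submodel.} Choose $t_0\ge2$ such that $\mu(t)=0$ and
$2(|a|+2|b|\log t)\le t^\beta$ for $t\ge t_0$. With $g(0)=0$, define $u_n$ by
\[
1+u_n(\lambda)=\rme^{ra}\{\omega(\lambda)/\delta\}^{-2rb}
\{1+rg(|\lambda|/\delta)\}\quad\text{for }|\lambda|\le t_0\delta,
\]
and $u_n=0$ elsewhere. Write
$(2\pi)^{-1}\omega^{-2d_0}(1+u_n)=\omega^{-2(d_0+rb)}f^*$ and
$t=|\lambda|/\delta$. The ratio $f^*(\lambda)/f^*(0)$ equals $1+rg(t)$ for
$t\le t_0$ and $\rme^{-ra}(\omega/\delta)^{2rb}$ for $t>t_0$. In the second case
$1\le\omega/\delta\le t$ and $r\log t=o(1)$, so the ratio is within
$2r(|a|+2|b|\log t)$ of $1$. In both cases it is within
$rt^\beta=L|\lambda|^\beta$ of $1$. Thus $f^*\in\calH(\beta,L)$ for large $n$.

Write $d_0=K+d_1$ with $K\in\Z$ and $|d_1|<1/2$. Let $V$ be a centered stationary
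Gaussian process with spectral density $(2\pi)^{-1}\omega^{-2d_1}(1+u_n)$. If
$K\le0$, put $X=\Delta^{|K|}V$. If $K>0$, solve $\Delta^KX=V$ with
$X_0=\dots=X_{1-K}=0$. The sample is then a fixed function of $n'=n+|K|$
consecutive values of $V$. Let $\P_{n,\mu}$ be their law.

\emph{Reduction to a Toeplitz matrix.} We work in
$L^2([-\pi,\pi],d\lambda/2\pi)$. Let $e_t(\lambda)=\rme^{\rmi t\lambda}$ and
$Q(\lambda)=(1-\rme^{-\rmi\lambda})^{-d_1}$. Let
$\tilde e_1,\dots,\tilde e_{n'}$ be the Gram--Schmidt orthonormalization of
$e_1Q,\dots,e_{n'}Q$. The same linear map, applied to the values of $V$, gives a
Gaussian vector $\zeta$ with covariance $\mathrm{Id}+\tilde\bT(u_n)$, where
\[
\tilde\bT(u)=\big(\langle u\tilde e_s,\tilde e_t\rangle\big)_{s,t\le n'},\qquad
\bT(u)=\big(\langle ue_s,e_t\rangle\big)_{s,t\le n'} .
\]
We have $\langle e_sQ,e_t\rangle=0$ for $s<t$ and $\langle e_tQ,e_t\rangle=1$.
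Hence $\langle\tilde e_t,e_t\rangle=1/\varsigma_t$, where $\varsigma_t^2$ is the
prediction error variance of the ARFIMA$(0,d_1,0)$ process given $t-1$ past
values. The partial autocorrelations of this process are $d_1/(j-d_1)$ (Hosking,
1981). By the Durbin--Levinson recursion,
\[
\varsigma_t^2=\prod_{j\ge t}\{1-d_1^2/(j-d_1)^2\}^{-1}=1+O(1/t).
\]
Therefore $\sum_t\|\tilde e_t-e_t\|^2=O(\log n)$. By Bessel's inequality, for
bounded $u$,
\begin{equation}\label{eq:toeplitz}
\|\tilde\bT(u)-\bT(u)\|_\HS\le C\|u\|_\infty\sqrt{\log n},\qquad
\|\tilde\bT(u)\|_\op\le\|u\|_\infty .
\end{equation}

Since $u_n$ may be unbounded, split it as $u_n'+u_n''$, where
$u_n''=u_n\1_{\{|\lambda|\le n^{-D}\}}$. Write $\tilde e_t=\Pi_tQ$. The
trigonometric polynomial $\Pi_t$ satisfies $\|\Pi_t\|_\infty^2\le n'\|\Pi_t\|^2$.
So at least half of $\|\Pi_t\|^2$ comes from $|\lambda|\ge1/n'$, where
$|Q|^2\ge1/(Cn)$. It follows that $\|\Pi_t\|^2\le Cn$ and
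$\|\Pi_t\|_\infty^2\le Cn^2$. Hence
\[
\|\tilde\bT(u_n'')\|_\HS\le
Cn^3\int_0^{n^{-D}}\lambda^{-2d_1-2r|b|}d\lambda\to0
\]
for a large enough fixed $D\ge1$.

Next, $\|u_n'\|_\infty=O(r\log n)$. Put $h_\mu(\lambda)=r\mu(|\lambda|/\delta)$.
On $n^{-D}<|\lambda|\le t_0\delta$ we have
$u_n'=h_\mu+O(r^2\log^2n+r\delta^2)$. Thus
$\|u_n'-h_\mu\|=o(r\sqrt\delta)=o(n^{-1/2})$. Using \eqref{eq:toeplitz} and
$\|\bT(u)\|_\HS\le\sqrt{n'}\|u\|$, we conclude that
\[
\|\tilde\bT(u_n)\|_\op\to0,\qquad\|\tilde\bT(u_n)-\bT(h_\mu)\|_\HS\to0 .
\]

\emph{The likelihood ratio.} Let $\mathcal F_{n'}$ be the Fej\'er kernel. It
concentrates at the scale $1/n=o(\delta)$, and translation is continuous in
$L^2(\R)$. Hence $\|\mathcal F_{n'}*h_\mu-h_\mu\|=o(r\sqrt\delta)$. By
\eqref{eq:rn}, for $\mu,\mu'\in\calM$,
\[
\Tr\{\bT(h_\mu)\bT(h_{\mu'})\}
=n'\langle\mathcal F_{n'}*h_\mu,h_{\mu'}\rangle
=\frac{nr^2\delta}{\pi}\int_0^\infty\mu\mu'+o(1)\to2\int_0^\infty\mu\mu' .
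\]
Under $\P_{n,0}$ the vector $\zeta$ is standard normal. The matrix
$\Gamma=\tilde\bT(u_n)$ has bounded Hilbert--Schmidt norm and vanishing operator
norm. Expanding in its eigenvalues gives
\begin{align*}
\log\frac{d\P_{n,\mu}}{d\P_{n,0}}
&=\tfrac12\zeta^T\{\mathrm{Id}-(\mathrm{Id}+\Gamma)^{-1}\}\zeta
-\tfrac12\log\det(\mathrm{Id}+\Gamma)\\
&=\tfrac12(\zeta^T\Gamma\zeta-\Tr\Gamma)-\tfrac14\Tr\Gamma^2+o_\P(1).
\end{align*}
A linear combination of these centered quadratic forms is, after
diagonalization, a sum of independent centered $\chi^2_1$ variables with
uniformly small coefficients. Lyapunov's theorem completes the proof.
\end{proof}

A \emph{regular rule} in the model \eqref{eq:wn} is an estimator
\[
T=Y(k_0)+F\big(Y(k_1),\dots,Y(k_P)\big),
\]
where $F$ is bounded and continuous, and the $k_j$ are bounded functions with
compact support in $(0,\infty)$ such that
\begin{equation}\label{eq:kernels}
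\int k_j(t)\,dt=0,\qquad-2\int k_j(t)\log t\,dt=\1_{\{j=0\}} .
\end{equation}
Its error $T-b$ has the law of $U_0+F(U_1,\dots,U_P)$, where $U$ is Gaussian with
\begin{equation}\label{eq:U}
\E U_j=\int k_jg,\qquad\Cov(U_j,U_{j'})=\int k_jk_{j'} .
\end{equation}

\begin{proposition}\label{prop:upper}
Given a regular rule and $\eta>0$, there is an estimator \eqref{eq:est}, with the
same $F$, that has the following properties along any sequence of processes in
$\mathcal L_q(I)$ with memory parameters $d_n$.
\begin{enumerate}
\item[(i)] $(\hat d_n^{\,*}-d_n)/r_n$ is bounded in $L^q$.
\item[(ii)] Every subsequence has a further subsequence along which
$(\hat d_n^{\,\circ}-d_n)/r_n$ converges in law to $U_0+F(U_1,\dots,U_P)$. Here
$U$ is Gaussian, and its means and covariances are within $\eta$ of \eqref{eq:U}
for some $g\in\calB$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The wavelet and the weights.} Take $M\ge\max(2,d_{\max})$ and let $\phi$ be
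the $M$-fold convolution of $\1_{[0,1]}$. Fix a smooth, even, compactly supported
$\chi\ne0$, and put
\[
\psi(t)=\frac{d^M}{dt^M}\{\chi(t/\tau)\cos t\},\qquad
p_d(t)=\frac{2t^{-2d}|\hat\psi(t)|^2}{\K(d)}\quad(t>0).
\]
Then $p_d$ is a probability density proportional to
$t^{2(M-d)}|\hat\chi(\tau(t-1))+\hat\chi(\tau(t+1))|^2$. This last function has
integral at least $1/(C\tau)$ for large $\tau$, and $\hat\chi$ decreases rapidly.
So for each $\epsilon>0$, uniformly in $d\in I$,
\begin{equation}\label{eq:conc}
\int_{|s-1|>\epsilon}(1+s^{-1/2}+s^\beta)\,p_d(s)\,ds\to0
\qquad(\tau\to\infty).
\end{equation}
Let $\|h\|_*=\|h\|_2+\int|h|t^\beta dt$ and $\mathcal U_sh=s^{-1}h(\cdot/s)$.
The map $s\mapsto\mathcal U_sh$ is continuous in this norm, and
$\|\mathcal U_sh\|_*\le(s^{-1/2}+s^\beta)\|h\|_*$. By \eqref{eq:conc},
\[
\int k_j(s)\,\mathcal U_sp_d\,ds=\int p_d(s)\,\mathcal U_sk_j\,ds\to k_j
\]
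in $\|\cdot\|_*$ as $\tau\to\infty$, uniformly in $d\in I$. Fix a large $\tau$.

Take a finite grid $(s_i)$ whose range contains the supports of the $k_j$. Let
$\vartheta_i$ be the hat functions of this grid that are piecewise linear in
$\log s$, and put $w_{ji}=\int k_j\vartheta_i$. Since $\sum_i\vartheta_i(s)=1$
and $\sum_i\vartheta_i(s)\log s_i=\log s$, \eqref{eq:kernels} implies
\eqref{eq:weights}. Write $p_{i,d}=\mathcal U_{s_i}p_d$. The map
$(s,d)\mapsto\mathcal U_sp_d$ is uniformly continuous on compact sets. So by
choosing $\tau$ large and then the grid fine, we make
\begin{equation}\label{eq:kapprox}
\sup_{d\in I}\ \max_j\Big\|\sum_iw_{ji}p_{i,d}-k_j\Big\|_*
\end{equation}
as small as we wish. The number $c$ will be chosen last.

\emph{The deterministic part.} We may assume $d_n\to d$. Let $\Psi_{N,i}$ be the
function $\Psi_N$ for $\psi_i$, and let $\Psi_{N,i}^1$ be its version with
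$f^*=1$. Since $\hat\psi_i$ decreases rapidly and $M\ge d_{\max}$,
Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:dom}
|\Psi_{N,i}(\xi)|+|\Psi_{N,i}^1(\xi)|\le C(1+|\xi|)^{-3}.
\end{equation}
Both functions converge for $\xi\ne0$ to $\Psi_{\infty,i}$, taken at $d$, and
\begin{equation}\label{eq:pid}
|\Psi_{\infty,i}(\xi)|^2/\K_i(d)=(2c)^{-1}p_{i,d}(|\xi|/c).
\end{equation}
Define $g_n\in\calB$ by $f^*(ct/N)/f^*(0)=1+L(c/N)^\beta g_n(t)$ for
$t\le\pi N/c$, and $g_n=0$ beyond. Note that $L(c/N)^\beta\sim r$. By dominated
convergence,
\[
\frac{\sigma_N^2(\psi_i;d_n,f^*)}{f^*(0)\,\sigma_N^2(\psi_i;d_n,1)}
=1+L\Big(\frac cN\Big)^\beta
\frac{\int g_n(|\xi|/c)|\Psi^1_{N,i}|^2d\xi}{\int|\Psi^1_{N,i}|^2d\xi}
=1+r\int g_np_{i,d}+o(r).
\]
Let $S_i=\hat\sigma^2(\psi_i)/\E\hat\sigma^2(\psi_i)$. For a number $c_n$ that
does not depend on $i$, we obtain
\begin{equation}\label{eq:logexp}
\log\hat\sigma^2(\psi_i)=c_n-2d_n\log s_i+e_{N,i}(d_n)
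+r\int g_np_{i,d}+\log S_i+o(r).
\end{equation}
Theorem~\ref{th:approx} with $\beta=2$ gives $\sup_I|e_{N,i}|=O(N^{-2})=O(r)$.
The derivative of $e_{N,i}$ is
\[
e_{N,i}'=-2\,\frac{\int\log\{N\omega(\xi/N)\}|\Psi^1_{N,i}|^2d\xi}
{\int|\Psi^1_{N,i}|^2d\xi}
+2\,\frac{\int\log|\xi|\,|\Psi_{\infty,i}|^2d\xi}{\int|\Psi_{\infty,i}|^2d\xi}.
\]
By \eqref{eq:dom} it tends to $0$ along every convergent sequence in $I$, hence
uniformly on $I$.

\emph{The random part.} Write $S_i=Z^TA_iZ$. Here $m=n/N+O(1)$, so
$mr^2\to2\pi/c$. By \eqref{eq:dom}, the densities $D_N^{ii'}$ of the pairs
$(\psi_i,\psi_{i'})$ are uniformly bounded and converge in $L^2$ to
$D_\infty^{ii'}$. Boundedness gives $\|A_i\|_\op\le C/m=o(r)$. Convergence,
\eqref{eq:cov}, \eqref{eq:trace} and Parseval's identity give
\[
\frac2{r^2}\Tr(A_iA_{i'})\to V_{ii'}
:=\frac{2c}{\K_i(d)\K_{i'}(d)}\int_{-\pi}^\pi|D_\infty^{ii'}(\lambda)|^2d\lambda .
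\]
By Lemma~\ref{lem:quad}(a), $(S_i-1)/r$ is bounded in $L^q$. As in
\eqref{eq:clip}, \eqref{eq:logexp} implies
$|\hat d_n^{\,*}-d_n|+|\tilde d-d_n|\le C(r+\max_i|S_i-1|)$. This proves (i). It
also shows that $e_{N,i}(\tilde d)-e_{N,i}(d_n)=o_\P(r)$.

The diagonal of $A_i$ is negligible. Indeed, the Fourier series of the
coefficients $a(\cdot)$ has modulus at most $CN^{1/2}|\Psi_{N,i}(\xi)|$ at the
frequency $\xi/N$. Folding, Parseval's identity and \eqref{eq:dom} give, for
every $t$,
\[
\sum_{k\in\Z}a(Nk-t)^2\le\frac CN\int_{-\pi}^\pi
\Big(\sum_l|\Psi_{N,i}(\lambda+2l\pi)|\Big)^2d\lambda\le\frac CN .
\]
As $\Tr A_i=1$, it follows that $\sum_t(A_i)_{tt}^2\le C/(mN)=o(r^2)$. Apply
Lemma~\ref{lem:quad}(b) to linear combinations of the off-diagonal parts. We find
that $((S_i-1)/r)_i$ converges in law to $\mathcal N(0,V)$.

By \eqref{eq:pid},
$\Psi_{\infty,i}\overline{\Psi_{\infty,i'}}(\xi)
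=(\K_i\K_{i'})^{1/2}(2c)^{-1}\gamma_{ii'}(\xi/c)$. The function $\gamma_{ii'}$
does not depend on $c$, decreases rapidly, and satisfies
$|\gamma_{ii'}(t)|^2=p_{i,d}(|t|)p_{i',d}(|t|)$. Hence, uniformly in $d\in I$,
\begin{equation}\label{eq:noalias}
V_{ii'}=\frac12\int_{-\pi/c}^{\pi/c}\Big|\sum_l\gamma_{ii'}(t+2l\pi/c)\Big|^2dt
\to\int_0^\infty p_{i,d}\,p_{i',d}\qquad(c\to0).
\end{equation}

\emph{Conclusion.} By \eqref{eq:weights} and \eqref{eq:logexp},
\[
\frac{y_j-d_n\1_{\{j=0\}}}r
=\int g_n\sum_iw_{ji}p_{i,d}+\sum_iw_{ji}\frac{S_i-1}r+o_\P(1).
\]
Along a subsequence, $g_n/t^\beta$ converges weak-$*$ in $L^\infty$ to
$g/t^\beta$ for some $g\in\calB$. The vector on the left then has a Gaussian
limit. Its moments are within $\eta$ of \eqref{eq:U} if \eqref{eq:kapprox} is
small and $c$ is then chosen small in \eqref{eq:noalias}. Since $F$ is
continuous, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
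\emph{Lower bounds.} We use the asymptotic representation theorem (van der Vaart,
1998, Theorem~9.3). It states that, if likelihood ratios converge in law to those
of a dominated experiment, and a sequence of statistics converges in law under
each parameter, then the limit laws are those of a randomized statistic in the
limit experiment.

Let $R'$ be the lower limit in (a), and assume it finite. Let
$\calM_0\subset\calM$ be a finite set containing $0$. Choose estimators whose
normalized maximal risks tend to $R'$ along a subsequence. The statistics
$(\hat d-d_0)/r$ are tight under each $\P_{n,\mu}$, $\mu\in\calM_0$, so they
converge in law along a further subsequence. Proposition~\ref{prop:LAN}, the
representation theorem and Fatou's lemma give a rule $T$ with
\begin{equation}\label{eq:finite}
\E_\mu(T-b)^2\le R'\quad\text{for all }\mu\in\calM_0 .
\end{equation}
By Jensen's inequality, $T$ may be taken non-randomized. The rules satisfying
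\eqref{eq:finite} form a non-empty, bounded, closed and convex subset of the
space $L^2$ of the Wiener measure. This subset is weakly compact. By the finite
intersection property, one rule satisfies \eqref{eq:finite} for all
$\mu\in\calM$. Hence $R'\ge R_\beta$.

For (b), take the drifts $\pm\mu^{(x)}$ of Lemma~\ref{lem:linear}. The memory
parameters are $d_0\pm xr$. Each error probability of the test
$\1\{\hat d\ge d_0\}$ is at most the supremum in (b). In the limit experiment,
every test between $\pm\mu^{(x)}$ has an error probability of at least
$1-\Phi(\|\mu^{(x)}\|_2)$, by the Neyman--Pearson lemma. The representation
theorem and \eqref{eq:explicit} give the lower bound.

\emph{Upper bounds.} By Proposition~\ref{prop:regular}, some regular rule has
risk at most $R_\beta+\epsilon/2$ for all $g\in\calB$. Apply
Proposition~\ref{prop:upper} along a sequence of processes that asymptotically
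attains the maximal risk of $\hat d_n^{\,*}$. We have
$|\hat d_n^{\,*}-d_n|\le|\hat d_n^{\,\circ}-d_n|$, and the squares of
$(\hat d_n^{\,*}-d_n)/r$ are uniformly integrable because $q>2$. So the upper
limit of the normalized risk is at most $\E\{U_0+F(U_1,\dots,U_P)\}^2$, for some
$U$ as in (ii). This expectation is a continuous function of the mean and
covariance of $U$, which stay in a compact set. It is therefore at most
$R_\beta+\epsilon$ when $\eta$ is small.

Now consider the kernel $k^{(x)}$ of Lemma~\ref{lem:linear}. Set it to zero near
the origin, and restore \eqref{eq:kernels} by adding a small step function
supported in $[1,3]$. This gives regular rules with $F=0$ whose kernels tend to
$k^{(x)}$ in $\|\cdot\|_*$. By Proposition~\ref{prop:upper}, the deviation
probabilities in (b) can be bounded, asymptotically and up to $\epsilon$, by
\[
1-\Phi\Big(\frac{x-\int|k^{(x)}|t^\beta dt}{\|k^{(x)}\|_2}\Big)
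=1-\Phi\big(\|\mu^{(x)}\|_2\big).
\]
The same rules give the risk $R_\beta^{\lin}+\epsilon$ for the value of $x$ in
Lemma~\ref{lem:linear}(b). That lemma also contains the inequalities in (a).
\end{proof}

\appendix

\section{Approximation of the transfer functions}

The first lemma is a weighted form of the Plancherel--P\'olya inequality.

\begin{lemma}\label{lem:PP}
If $s\ge0$ and $\psi\in H^s$ has compact support, then
\[
\sup_\lambda\sum_{\xi\in\lambda+2\pi\Z}(1+|\xi|)^{2s}|\hat\psi(\xi)|^2<\infty .
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi\chi$ with $\chi$ smooth and compactly supported. Then
$2\pi\hat\psi=\hat\psi*\hat\chi$. By the Cauchy--Schwarz inequality,
\[
(1+|\xi|)^{2s}|\hat\psi(\xi)|^2\le C\int(1+|u|)^{2s}|\hat\psi(u)|^2\,
(1+|\xi-u|)^{2s}|\hat\chi(\xi-u)|\,du .
\]
Sum over $\xi$ and use the rapid decrease of $\hat\chi$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\rho_N(\xi)=\{\sum_{k\ne0}|\hat\psi(\xi+2k\pi N)|^2\}^{1/2}$. There is a
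constant $C$, depending only on $\phi$ and $M$, such that for $|\xi|\le\pi N$,
\begin{equation}\label{eq:transfer}
\big|G_N(\xi)-\hat\phi(\xi/N)\overline{\hat\psi(\xi)}\big|
\le C|\xi/N|^M\rho_N(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The $1$-periodic function
$\phi_\lambda(t)=\sum_l\phi(t+l)\rme^{-\rmi\lambda(t+l)}$ belongs to $L^2(0,1)$
and has Fourier coefficients $\hat\phi(\lambda+2k\pi)$. We have
$G_N(\xi)=N^{-1}\int\phi_{\xi/N}(t)\rme^{\rmi\xi t/N}\psi(t/N)dt$. Inserting the
Fourier series gives the identity, found in MRT under \eqref{eq:decay},
\[
G_N(\xi)=\sum_k\hat\phi(\xi/N+2k\pi)\,\overline{\hat\psi(\xi+2k\pi N)} .
\]
The map $\lambda\mapsto\phi_\lambda-\hat\phi(\lambda)\in L^2(0,1)$ is smooth. By
(W-3), its derivatives of order less than $M$ vanish at $0$. Hence
$\sum_{k\ne0}|\hat\phi(\lambda+2k\pi)|^2\le C\lambda^{2M}$ for $|\lambda|\le\pi$.
Apply the Cauchy--Schwarz inequality to the terms $k\ne0$.
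\end{proof}

\section{The white noise model}

For $\theta=(a,b)$, write $\nu_\theta(t)=a-2b\log t$. The kernel below has the
form found by Sacks and Ylvisaker (1978). The lower bound uses a hardest
one-dimensional subfamily, as in Donoho (1994). The strict inequality is an
instance of the phenomenon described by Sacks and Strawderman (1982).

\begin{lemma}\label{lem:linear}
\textup{(a)} For $x>0$ there are a drift $\mu^{(x)}\in\calM$ with $b=x$, and a
multiple $k^{(x)}$ of it satisfying \eqref{eq:kernels} with $j=0$, such that
\begin{equation}\label{eq:explicit}
\|\mu^{(x)}\|_2^2=\Omega_\beta x^{2+1/\beta},\qquad
\int|k^{(x)}|t^\beta dt=\frac x{2\beta+1},\qquad
\|k^{(x)}\|_2=\frac{2\beta x}{(2\beta+1)\|\mu^{(x)}\|_2}.
\end{equation}
\textup{(b)} If $\|\mu^{(x)}\|_2^2=2\beta$, then $Y(k^{(x)})$ has maximal risk
$R_\beta^{\lin}$. Moreover $\frac45R_\beta^{\lin}\le R_\beta<R_\beta^{\lin}$.
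\end{lemma}

\begin{proof}
(a) Let $\mu_\theta=\sgn(\nu_\theta)(|\nu_\theta|-t^\beta)_+$, which belongs to
$\calM$. The function $\theta\mapsto\|\mu_\theta\|_2^2$ is continuously
differentiable, with gradient $(2\int\mu_\theta,-4\int\mu_\theta\log t)$. For
$b=1$ it tends to infinity with $|a|$. Let $\mu^{(1)}$ attain its minimum
$\Omega_\beta>0$ over $a$. Then $\int\mu^{(1)}=0$.

The function $\mu^{(x)}(t)=x\mu^{(1)}(x^{-1/\beta}t)$ is again of the form
$\mu_\theta$, with $b=x$. It has integral $0$ and the stated norm.
Differentiating the squared norm in $x$ gives
\[
J:=-2\int\mu^{(x)}\log t\,dt=\frac{2\beta+1}{2\beta x}\,\|\mu^{(x)}\|_2^2 .
\]
Also $xJ=\int\mu^{(x)}\nu_\theta=\|\mu^{(x)}\|_2^2+\int|\mu^{(x)}|t^\beta$. So
$k^{(x)}=\mu^{(x)}/J$ satisfies \eqref{eq:explicit}.

(b) Let $\|\mu^{(x)}\|_2^2=2\beta$ and $k=k^{(x)}$. By \eqref{eq:explicit}, the
maximal squared bias plus the variance of $Y(k)$ is
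$x^2/(2\beta+1)=R_\beta^{\lin}$. On the subfamily $\{u\mu^{(x)}:|u|\le1\}$ of
$\calM$, sufficiency reduces the problem to estimating a bounded normal mean. The
linear minimax risk for $b=ux$ there is
$x^2/(1+\|\mu^{(x)}\|_2^2)=R_\beta^{\lin}$. For a bounded normal mean, the linear
minimax risk is at most $5/4$ times the minimax risk (Donoho, Liu and MacGibbon,
1990). Hence $R_\beta\ge\frac45R_\beta^{\lin}$.

For the strict inequality, let $E=\{k\ne0\}$, $g^*=t^\beta\sgn k$ and
$u^*=\int kg^*=x/(2\beta+1)=1/J$. Project $g^*$ on the orthogonal complement of
$\{1,\log t\}$ in $L^2(E)$. The projection is not zero, since $g^*=t^\beta$ near
$0$. Write it as $y^*k_1$, with $y^*>0$ and $\|k_1\|_2=1$. As
$k=u^*(\nu_\theta-g^*)$ on $E$, we have $\int kk_1=-u^*y^*$. With $u=\int kg$ and
$y=\int k_1g$, the risk of $Y(k)-\epsilon\sgn Y(k_1)$ is therefore
\[
\|k\|_2^2+u^2-2\epsilon\big\{u(2\Phi(y)-1)-2u^*y^*\Phi'(y)\big\}+\epsilon^2 .
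\]
The pairs $(u,y)$ form a compact set. On it $|u|\le u^*$, with equality only at
$\pm(u^*,y^*)$. At these two points the expression in braces equals
$u^*\{2\Phi(y^*)-1-2y^*\Phi'(y^*)\}>0$. So the maximal risk is less than
$\|k\|_2^2+(u^*)^2=R_\beta^{\lin}$ for small $\epsilon>0$.
\end{proof}

\begin{proposition}\label{prop:regular}
For every $\epsilon>0$, some regular rule has
$\sup_{g\in\calB}\E(T-b)^2\le R_\beta+\epsilon$.
\end{proposition}

\begin{proof}
It suffices to obtain $R_\beta+5\epsilon$. Start from a rule $T$ with risk at
most $R_\beta+\epsilon$ on $\calM$.

\emph{Truncation.} Let $\hat\theta=(\hat a,\hat b)$ be the linear function of the
increments of $Y$ over $(1,2]$ and $(2,3]$ that is unbiased for $\theta$ when
$g=0$. The vector $\hat\theta-\theta$ is Gaussian with fixed covariance and
bounded mean. Project $T$ on $[\hat b-c_0,\hat b+c_0]$. This increases the loss
by at most $4(\hat b-b)^2\1\{|\hat b-b|>c_0\}$. For a large fixed $c_0$, we may
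thus assume that $|T-\hat b|\le c_0$ and that the risk on $\calM$ is at most
$R_\beta+2\epsilon$.

\emph{Discretization.} Fix a square $\mathcal Q=[-\Lambda,\Lambda]^2$. Take
$t_0>3$ such that $|\nu_\theta(t)|\le t^\beta$ for $t\ge t_0$ and
$\theta\in\mathcal Q$. Partition $(1/t_0,t_0]$ into finitely many intervals, with
$1,2,3$ among the endpoints. Let $\Pi$ replace a function by its mean on each
interval and by $0$ elsewhere. For $\mu=\nu_\theta+g$ with
$(\theta,g)\in\mathcal Q\times\calB$, let $g'(t)$ be the point of
$[-t^\beta,t^\beta]$ nearest to $\Pi g(t)$. Then
$\mu'=(\nu_\theta+g')\1_{(0,t_0]}$ belongs to $\calM$ and has the same $\theta$.
Since $|\Pi g|\le\Pi t^\beta$,
\[
\|\mu'-\Pi\mu\|_2\le\|\nu_\theta\1_{(0,t_0]}-\Pi\nu_\theta\|_2
+\|t^\beta\1_{(1/t_0,t_0]}-\Pi t^\beta\|_2 .
\]
This is uniformly small if $t_0$ is large and the partition is fine. So is the
total variation distance between the laws of $Y$ under the drifts $\mu'$ and
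$\Pi\mu$. Under both drifts, $\E(T-b)^4$ is bounded in terms of $c_0$ only. Hence
we can ensure that $\E(T-b)^2\le R_\beta+3\epsilon$ under the drift $\Pi\mu$.

Let $\bz$ be the vector of increments of $Y$ over the intervals. It has the same
law under $\mu$ and $\Pi\mu$, it is sufficient for the drifts $\Pi\mu$, and it
determines $\hat\theta$. Conditioning $T$ on $\bz$ gives a rule
$T_1(\bz)=\hat b+F_1(\bz)$, with $|F_1|\le c_0$ and risk at most
$R_\beta+3\epsilon$ on $\mathcal Q\times\calB$. The densities of $\bz$ are
Gaussian with fixed covariance and bounded means, so one integrable function
dominates them all. At the cost of another $\epsilon$, we may therefore take
$F_1$ continuous.

\emph{Averaging.} Let $\bz_u$ be the vector of integrals of $\nu_u$ over the
intervals, so that $\hat\theta(\bz+\bz_u)=\hat\theta(\bz)+u$. Put
\[
F(\mathbf v)=\frac1{|\mathcal Q|}\int_{\mathcal Q}F_1(\mathbf v+\bz_u)\,du,\qquad
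T_2=\hat b+F(\bz-\bz_{\hat\theta}).
\]
The coordinates of $\bz-\bz_{\hat\theta}$ are integrals $Y(k_j)$ of step
functions orthogonal to every $\nu_\theta$. So $T_2$ is a regular rule, and we
may compute its risk at $\theta=0$.

Now $F(\bz-\bz_{\hat\theta})$ is the average of $F_1(\bz+\bz_u)$ over
$u\in\mathcal Q-\hat\theta$. Averaging over $\mathcal Q$ instead changes it by at
most $c_0(|\hat a|+|\hat b|)/\Lambda$. For $u=(u_1,u_2)\in\mathcal Q$, the
variable
\[
\hat b+F_1(\bz+\bz_u)=T_1(\bz+\bz_u)-u_2
\]
has the law of the error of $T_1$ at $(u,g)$. Minkowski's inequality gives
\[
(\E T_2^2)^{1/2}\le(R_\beta+4\epsilon)^{1/2}+Cc_0/\Lambda .
\]
Since $c_0$ was fixed before $\Lambda$, it remains to take $\Lambda$ large.
\end{proof}

\section{Two results on quadratic forms}

Part (a) below is due to Whittle (1960) and part (b) to de Jong (1987). They are
stated there for finite matrices, and extend to the matrices used here by
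truncation.

\begin{lemma}\label{lem:quad}
Let the $Z_t$ be independent, with $\E Z_t=0$, $\E Z_t^2=1$ and
$\E|Z_t|^{2q}\le\kappa$ for some $q\ge2$. Their laws may depend on $n$.

\textup{(a)} For symmetric $A$,
$\E|Z^TAZ-\Tr A|^q\le C(q,\kappa)\|A\|_\HS^q$.

\textup{(b)} If $A_n$ is symmetric with zero diagonal, $\|A_n\|_\op\to0$ and
$2\|A_n\|_\HS^2\to v$, then $Z^TA_nZ$ converges in law to $\mathcal N(0,v)$.
\end{lemma}

\end{document}
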